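\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Var}{Var}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf A Short Proof of the Oracle Inequalities\\ for Early-Stopped Regression Trees}
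\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the oracle inequality of Miftachov and Rei\ss\ for regression trees that are stopped when the residual reaches a threshold. The noise is projected onto the span of the current tree space and the regression function. At the balanced oracle, the squared norm of this projection bounds the distance between the residual and the noise level. One exponential moment then yields the oracle inequality for best-first and breadth-first growth under any data-dependent splitting rule, including CART, with leading constant $8$ instead of $9$. No interpolation error or cross term has to be analysed. For independent splitting, the argument needs only second moments and gives the remainder $4\sigma^2/n$.
\end{abstract}

\section{Introduction}

A regression tree in the sense of \citet{BFOS} is grown by greedy axis-parallel splits, and it ends up interpolating the data unless its size is controlled. The classical remedy is to grow the whole tree and prune it; see \citet{GN} for risk bounds. \citet{MR} stop instead at the first time $\tau$ at which the training error falls to a threshold $\kappa$. This is a version of the discrepancy principle \citep{EHN}. Their main result, Theorem~4.15, covers the original CART splits, $\bar\sigma$-subgaussian noise and every regression function $f$. In the notation recalled below, it reads
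\begin{align}
\E[\norm{\hat F_\tau-f}_n^2]
&\le 9\,\E\Big[\inf_{t\in[0,n]}\big(\norm{(\Id-\Pi_t)f}_n^2+\norm{\Pi_t\eps}_n^2\big)\Big]
+2\,\E\big[\abs{\kappa-\norm{\eps}_n^2}\big]\nonumber\\
&\quad+24\,\frac{\bar\sigma^2\log((d\vee2)n)}{n}\,\E[\tau_b+1].\label{EqMR}
\end{align}

Their proof, the only one we know of, expands the residual at the balanced oracle $\tau_b$ and meets an interpolation error and a cross term. The first is treated by a rotation of the noise, a Legendre transform inequality and trace bounds. The second is normalised, reduced by convexity to two neighbouring generations of the tree, and controlled by a maximal inequality. Independent splitting calls for a further Gaussian symmetry argument. We show that the expansion, and with it these steps, can be dispensed with.

The contributions are the following.
\begin{itemize}
\item Let $z_t$ be the norm of the projection of $\eps$ onto the span of $f$ and the tree space at time $t$. Pythagoras' theorem gives a two-sided bound on the residual $R_t^2$, which at the balanced oracle is simply
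\[ \big\lvert R_{\tau_b}^2-\norm{\eps}_n^2\big\rvert\le z_{\tau_b}^2. \]
\item A single exponential moment bounds $\E[z_{\tau_b}^2]$. This proves \eqref{EqMR} with $8$ in place of $9$, and for best-first growth with $12$ in place of $24$.
\item The same bound on $R_t^2$, used at a fixed time, proves the two theorems of \citet{MR} on independent splitting. Gaussian noise is no longer required and the logarithmic factors disappear.
\end{itemize}

Several ingredients are borrowed. The comparison with a balanced oracle through differences of residuals goes back to \citet{BHR}. It was carried out $\omega$-wise by \citet{S} for orthogonal matching pursuit and by \citet{HR} for interpolated conjugate gradients. From \citet{MR} we take the setting, this strategy, the elementary facts in Lemma~\ref{LemFlow}(a),(c) and \eqref{EqBal}, and the idea of counting partitions. Our form of the count appears in \citet[Lemma~2.1]{XGT}. Weighted union bounds over subspaces are standard in model selection \citep{BM}, and \citet{CG} use them for optimal trees, where the unknown signal also costs one additional dimension. The Gaussian randomisation in \eqref{EqChi} is as in \citet{HKZ}. What we add is Lemma~\ref{LemRes} and the resulting route to the theorems. All ingredients are proved here. For a different, node-wise stopping rule, pointwise rates were recently obtained by \citet{XCT}.

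Section~\ref{SecTrees} describes the model and the trees, and Section~\ref{SecFlow} the associated projections. Section~\ref{SecOI} contains the oracle inequalities and Section~\ref{SecConc} concludes. The proofs are in Appendix~\ref{AppProofs}. Appendix~\ref{AppEx}, which they do not use, concerns an intermediate result of \citet{MR}.

\section{Regression trees}\label{SecTrees}

\subsection{Regression model}

We observe i.i.d.\ pairs $(X_i,Y_i)\in\R^d\times\R$ with
\[ Y_i=f(X_i)+\eps_i,\qquad \E[\eps_i\,|\,X_i]=0,\quad\Var(\eps_i\,|\,X_i)=\sigma^2,\qquad i=1,\ldots,n, \]
where the design $X=(X_1,\ldots,X_n)$ consists almost surely of distinct points. A function is identified with the vector of its values on the design, so that $Y=f+\eps$ in $\R^n$. We write $\abs{v}$ for the Euclidean norm, $\scapro{u}{v}_n=u^\top v/n$ and $\norm{v}_n^2=\abs{v}^2/n$. The noise is \emph{$\bar\sigma$-subgaussian}, for some $\bar\sigma>0$, if
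\begin{equation}\label{EqSubG}
\E[\exp(\lambda^\top\eps)\,|\,X]\le\exp(\bar\sigma^2\abs{\lambda}^2/2)\quad\text{for all }\lambda\in\R^n.
\end{equation}

\begin{remark}
\citet{MR} write this condition, with $\lambda$ rescaled, without displaying the conditioning on $X$. The proof of their Proposition~4.10 applies it to vectors that are functions of the design, so \eqref{EqSubG} is the form used there, and we read the hypothesis of \eqref{EqMR} in this way. \citet{S} makes the conditioning explicit. For noise independent of the design there is no difference.
\end{remark}

\subsection{Regression tree algorithm}

A \emph{split} replaces a cell $A\subseteq\R^d$ by $A_L=\{x\in A:x_j<c\}$ and $A_R=\{x\in A:x_j\ge c\}$, both of which must contain a design point. The first generation of the tree is the single cell $\R^d$. To pass to the next generation, \emph{semi-global} (best-first) growth splits one cell, and \emph{global} (breadth-first) growth splits every cell that holds at least two design points. The numbers of cells in the successive generations thus satisfy
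\[ 1=k_1<\cdots<k_G=n,\qquad k_{g+1}\le2k_g\quad(1\le g<G), \]
and $k_g=g$ in the semi-global case. CART selects $(j,c)$ so as to minimise the residual sum of squares, and best-first search selects the cell with the largest impurity gain. We shall not use this: the cells, coordinates and thresholds may be chosen by any measurable rule.

\section{The projection flow}\label{SecFlow}

Let $V_{k_g}\subseteq\R^n$ be the $k_g$-dimensional space of vectors that are constant on the cells of generation $g$, and let $\Pi_{k_g}$ be the orthogonal projection onto it. Put $k_0=0$ and $\Pi_0=0$. The \emph{projection flow} $(\Pi_t)_{t\in[0,n]}$ interpolates linearly between the nodes $k_0,\ldots,k_G$. The size of the tree in use at time $t$ is
\[ k(t)=\min\{k_g: g\ge1,\ k_g\ge t\}. \]
Thus $k(t)\le2t\vee1$, and $k(t)\le t+1$ in the semi-global case.

\begin{definition}
The estimator, residual, approximation error and stochastic error at time $t$ are
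\[ \hat F_t=\Pi_tY,\quad R_t^2=\norm{Y-\hat F_t}_n^2,\quad a_t^2=\norm{(\Id-\Pi_t)f}_n^2,\quad b_t^2=\norm{\Pi_t\eps}_n^2. \]
\end{definition}

Since the spaces are nested, there is a $\scapro{\cdot}{\cdot}_n$-orthonormal basis $u_1,\ldots,u_n$ whose first $k_g$ elements span $V_{k_g}$, for every $g\ge1$. In this basis
\begin{equation}\label{EqDiag}
\Pi_tu_i=w_i(t)u_i,
\end{equation}
where, for $k_{g-1}<i\le k_g$, the weight $w_i$ equals $0$ on $[0,k_{g-1}]$, equals $1$ on $[k_g,n]$ and is linear in between. In particular, $\Pi_t$ maps into $V_{k(t)}$ and vanishes on $V_{k(t)}^\perp$.

\begin{lemma}\label{LemFlow}
For all $s,t\in[0,n]$ and $v\in\R^n$ the following holds.
\begin{itemize}
\item[(a)] $R_t^2$ and $a_t^2$ are continuous, non-increasing and zero at $t=n$, while $b_t^2$ is continuous, non-decreasing and zero at $t=0$.
\item[(b)] $\norm{\Pi_tv}_n^2+\norm{(\Id-\Pi_t)v}_n^2\le\norm{v}_n^2$.
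\item[(c)] $\norm{\hat F_t-\hat F_s}_n^2\le\abs{R_t^2-R_s^2}$.
\end{itemize}
\end{lemma}

\section{Oracle inequalities}\label{SecOI}

\subsection{Error bound under early stopping}

\begin{definition}
For a possibly random threshold $\kappa\ge0$, the \emph{early stopping rule} and the \emph{balanced oracle} are
\[ \tau=\inf\{t\in[0,n]:R_t^2\le\kappa\},\qquad \tau_b=\inf\{t\in[0,n]:a_t^2\le b_t^2\}. \]
The \emph{projected noise} is $z_t^2=\norm{Q_{W_t}\eps}_n^2$, where $W_t=V_{k(t)}+\R f$ and $Q_W$ denotes the orthogonal projection onto a subspace $W$.
\end{definition}

By Lemma~\ref{LemFlow}(a), the two errors agree at $\tau_b$. Their common value is at most $a_t^2$ for $t\le\tau_b$ and at most $b_t^2$ for $t\ge\tau_b$. Hence
\begin{equation}\label{EqBal}
a_{\tau_b}^2=b_{\tau_b}^2\le\inf_{t\in[0,n]}(a_t^2+b_t^2).
\end{equation}
The key step is the following comparison of the residual with the noise level.

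\begin{lemma}\label{LemRes}
For all $t\in[0,n]$,
\[ -z_t^2\le R_t^2-\norm{\eps}_n^2\le z_t^2+2(a_t^2-b_t^2). \]
\end{lemma}

It leads directly to a bound on the loss.

\begin{proposition}\label{PropLoss}
For all $t\in[0,n]$,
\[ \norm{\hat F_\tau-f}_n^2\le4a_t^2+4(a_t^2\vee b_t^2)+2z_t^2+2\abs{\kappa-\norm{\eps}_n^2}. \]
\end{proposition}

\begin{remark}
Both statements hold for each realisation of the data, so $t$ may be random. The space $W_t$ is chosen to contain $\hat F_t-f$, whether or not $\Pi_t$ is a projection. The part of the noise orthogonal to $W_t$ therefore cancels in $R_t^2-\norm{\eps}_n^2$, and interpolation needs no separate treatment.
\end{remark}

\subsection{Bounding the projected noise}

The only probabilistic input for data-dependent splitting is the next bound.

\begin{proposition}\label{PropNoise}
If the noise is $\bar\sigma$-subgaussian, then every random time $T\in[0,n]$ satisfies
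\[ \E[z_T^2]\le6\,\frac{\bar\sigma^2\log((d\vee2)n)}{n}\,\E[k(T)]. \]
\end{proposition}

\subsection{Main results}

We begin with trees whose construction does not involve the noise.

\begin{theorem}[Independent splitting]\label{ThmInd}
Suppose that the flow $(\Pi_t)$ is independent of $\eps$, conditionally on the design. Then, for semi-global and for global growth,
\[ \E[\norm{\hat F_\tau-f}_n^2]\le8\inf_{t\in[0,n]}\E[\norm{\hat F_t-f}_n^2]+2\,\E\big[\abs{\kappa-\norm{\eps}_n^2}\big]+\frac{4\sigma^2}{n}. \]
\end{theorem}

\begin{remark}
This contains Theorems~4.11 and~4.13 of \citet{MR}. They assume Gaussian noise and a flow independent of the data, and have leading constant $9$. In place of $4\sigma^2/n$ they obtain the larger terms $48\sigma^2\log(2n)/n$ for semi-global growth and $8\sigma^2\log(2n)\,(\E[\trace(\Pi_{\tau_b}^2)\vee1]+2)/n$ for global growth.
\end{remark}

The main theorem allows any dependence of the tree on the data, and it implies \eqref{EqMR}.

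\begin{theorem}[Dependent splitting]\label{ThmDep}
If the noise is $\bar\sigma$-subgaussian, then
\begin{align*}
\E[\norm{\hat F_\tau-f}_n^2]
&\le8\,\E\Big[\inf_{t\in[0,n]}\big(\norm{(\Id-\Pi_t)f}_n^2+\norm{\Pi_t\eps}_n^2\big)\Big]
+2\,\E\big[\abs{\kappa-\norm{\eps}_n^2}\big]\\
&\quad+C\,\frac{\bar\sigma^2\log((d\vee2)n)}{n}\,\E[\tau_b+1],
\end{align*}
with $C=12$ for semi-global and $C=24$ for global growth.
\end{theorem}

\begin{remark}
\citet{MR} derive \eqref{EqMR} from their Theorem~4.4 on general flows. Its proof treats the noise, rotated into an eigenbasis of the flow, as subgaussian. For CART this basis depends on the noise, so the step does not follow from \eqref{EqSubG}, and Appendix~\ref{AppEx} shows that their Theorem~4.4 can fail for data-dependent flows. Our argument uses the basis \eqref{EqDiag} only for deterministic inequalities when the splitting is data-dependent. It thus confirms that \eqref{EqMR} is unaffected.
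\end{remark}

\section{Conclusion}\label{SecConc}

The oracle inequalities for early-stopped regression trees rest on one deterministic bound for the residual and on the size of one projection of the noise. For dependent splitting, the tree enters only through the dimension and the number of the spaces it can produce. Like the original results, ours concern the empirical norm. The method relies on $\Pi_t$ having low rank at small times, so it gives nothing useful for full-rank flows such as ridge regression.

\appendix

\section{Proofs}\label{AppProofs}

\subsection{Proof of Lemma \ref{LemFlow} (properties of the flow)}

Expand in the basis \eqref{EqDiag}. Part (a) holds because each $w_i$ rises continuously from $0$ to $1$. Part (b) is $w_i^2+(1-w_i)^2\le1$. For (c), let $s\le t$. Apply $(x-y)^2\le x^2-y^2$, valid for $x\ge y\ge0$, to $x=1-w_i(s)$ and $y=1-w_i(t)$. Then multiply by $\scapro{Y}{u_i}_n^2$ and sum over $i$.\qed

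\subsection{Proof of Lemma \ref{LemRes} (residual and noise level)}

Put $\xi=Q_{W_t}\eps$. Since $\eps-\xi$ is orthogonal to $W_t\supseteq V_{k(t)}$, we have $\Pi_t\xi=\Pi_t\eps$. Therefore
\[ Y-\hat F_t=(\eps-\xi)+r,\qquad r=(\Id-\Pi_t)(f+\xi)\in W_t, \]
and Pythagoras' theorem gives $R_t^2=\norm{\eps}_n^2-z_t^2+\norm{r}_n^2$. The claim follows because, by Lemma~\ref{LemFlow}(b) for $v=\xi$,
\[ 0\le\norm{r}_n^2\le2a_t^2+2\norm{(\Id-\Pi_t)\xi}_n^2\le2a_t^2+2(z_t^2-b_t^2). \tag*{\qed} \]

\subsection{Proof of Proposition \ref{PropLoss} (loss at the stopping time)}

If $\tau>0$, then $R_\tau^2=\kappa$ by continuity. If $\tau=0$, then $R_t^2\le R_\tau^2\le\kappa$. In both cases Lemmas~\ref{LemFlow}(c) and~\ref{LemRes} yield
\[ \norm{\hat F_\tau-\hat F_t}_n^2\le\abs{\kappa-R_t^2}\le\abs{\kappa-\norm{\eps}_n^2}+z_t^2+2(a_t^2-b_t^2)_+. \]
Moreover, $\hat F_t-f=\Pi_t\eps-(\Id-\Pi_t)f$ gives $\norm{\hat F_t-f}_n^2\le2a_t^2+2b_t^2$. Insert both bounds into $\norm{\hat F_\tau-f}_n^2\le2\norm{\hat F_\tau-\hat F_t}_n^2+2\norm{\hat F_t-f}_n^2$ and use $b_t^2+(a_t^2-b_t^2)_+=a_t^2\vee b_t^2$.\qed

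\subsection{Proof of Proposition \ref{PropNoise} (projected noise)}

All expectations are conditional on the design until the last line. Let $W\subseteq\R^n$ be a fixed subspace and $\gamma\sim N(0,Q_W)$ be independent of $\eps$. Integrating once over $\gamma$ and once over $\eps$, with \eqref{EqSubG}, we find
\begin{equation}\label{EqChi}
\E\Big[\exp\Big(\frac{\abs{Q_W\eps}^2}{4\bar\sigma^2}\Big)\Big]
=\E\Big[\exp\Big(\frac{\gamma^\top\eps}{\sqrt2\,\bar\sigma}\Big)\Big]
\le\E\big[e^{\abs{\gamma}^2/4}\big]=2^{\dim(W)/2}.
\end{equation}

Put $N=(d\vee2)n$. The effect of a split on the design points is determined by its coordinate $j$ and by a point $X_i\in A_R$ with the smallest $j$th coordinate: the cell is the one containing $X_i$, and the threshold can be moved to $X_{i,j}$. So there are at most $N$ possibilities for each split. A partition with $k$ cells arises from $k-1$ successive splits. On the event $k(T)=k$, the space $W_T$ therefore belongs to a fixed family of at most $N^{k-1}$ subspaces, each of dimension at most $k+1$.

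Apply Jensen's inequality, bound the resulting exponential by its sum over all these subspaces, and use \eqref{EqChi}:
\[ \exp\Big(\E\Big[\frac{nz_T^2}{4\bar\sigma^2}-k(T)\log(\sqrt2N)\Big]\Big)
\le\sum_{k=1}^n\frac{N^{k-1}\,2^{(k+1)/2}}{(\sqrt2N)^k}=\frac{\sqrt2\,n}{N}\le1. \]
Take logarithms, note that $\log(\sqrt2N)\le\frac32\log N$ since $N\ge2$, and average over the design.\qed

\subsection{Proof of Theorem \ref{ThmInd} (independent splitting)}

Fix $t$ and write $\E'$ for the expectation given the design and the flow. Under $\E'$ the noise is centred with covariance $\sigma^2\Id$, whence $\E'[\norm{\hat F_t-f}_n^2]=\E'[a_t^2+b_t^2]$. Let $k(t)=k_g$. Then $k_g\le2k_{g-1}+1$, and $w_i(t)=1$ for $i\le k_{g-1}$, so that
\[ \E'[z_t^2]\le\frac{\sigma^2(k_g+1)}{n}\le\frac{2\sigma^2}{n}\Big(\sum_{i=1}^nw_i(t)^2+1\Big)=2\,\E'[b_t^2]+\frac{2\sigma^2}{n}. \]
The first three terms in Proposition~\ref{PropLoss} are at most $8a_t^2+4b_t^2+2z_t^2$, and thus have expectation at most $8\,\E[\norm{\hat F_t-f}_n^2]+4\sigma^2/n$. Take the infimum over $t$.\qed

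\subsection{Proof of Theorem \ref{ThmDep} (dependent splitting)}

Proposition~\ref{PropLoss} at $t=\tau_b$ and \eqref{EqBal} give
\[ \norm{\hat F_\tau-f}_n^2\le8\inf_{t\in[0,n]}(a_t^2+b_t^2)+2\abs{\kappa-\norm{\eps}_n^2}+2z_{\tau_b}^2. \]
Take expectations and apply Proposition~\ref{PropNoise} with $T=\tau_b$. Finally, $k(\tau_b)\le\tau_b+1$ for semi-global growth and $k(\tau_b)\le2(\tau_b+1)$ for global growth.\qed

\section{Data-dependent flows beyond trees}\label{AppEx}

Theorem~4.4 of \citet{MR} is stated for every commuting, increasing and possibly data-dependent family $0\preceq\Pi_t\preceq\Id$ with $\trace(\Pi_t)=t$. It bounds the risk of $\hat F_\tau$ by the first two terms on the right of \eqref{EqMR} plus
\begin{equation}\label{EqGen}
32\bar\sigma^2\frac{\log(2n)}{n}\,\E[\trace(\Pi_{\tau_b}-\Pi_{\tau_b}^2)]
+4\,\E\big[\scapro{(\Id-\Pi_{\tau_b})^2f}{\eps}_n^2/a_{\tau_b}^2\big],
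\end{equation}
where $0/0=0$. The following example shows that some restriction on the flow is needed.

Let $f\equiv1$, $\eps\sim N(0,\Id)$ and $\kappa=1$. Write $\bar Y,\bar\eps$ for the sample means and $S^2=\norm{\eps-\bar\eps}_n^2$. Let $P_1$ project onto the constants and $P_2$ onto the line through $Y-\bar Y=\eps-\bar\eps$. Define the flow by linear interpolation between
\[ \Pi_0=0,\qquad\Pi_{0.1}=0.1P_2,\qquad\Pi_{1.1}=P_1+0.1P_2,\qquad\Pi_n=\Id. \]
At $t=1.1$ we have $a_t^2=0$ and $b_t^2=\bar\eps^2+0.01S^2$. Hence $\tau_b\le1.1$, the trace in \eqref{EqGen} is at most $1/2$, and the ratio is at most $\bar\eps^2$. As $n\to\infty$, the asserted bound is therefore at most $0.09+o(1)$. On the other hand, for $t=0.1+w$ with $w\in[0,1]$,
\[ R_t^2=(1-w)^2\bar Y^2+0.81S^2,\qquad\norm{\hat F_t-f}_n^2=(w\bar Y-1)^2+0.01S^2. \]
Since $\bar Y\to1$ and $S^2\to1$ in probability, stopping occurs in this range with probability tending to one, and $(1-w)^2\to0.19$ at the stopping time. The loss thus tends to $0.2$ in probability, and by Fatou's lemma the risk is at least $0.2-o(1)$.

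\end{document}
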